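\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\newcommand{\w}{\omega}
\newcommand{\wbar}{\bar{\omega}}
\newcommand{\G}{\Gamma}
\newcommand{\Gt}{\widetilde{\Gamma}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\spanof}[1]{\langle #1\rangle}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\suz}{\mathit{Suz}}
\newcommand{\p}{\rho}
\newcommand{\pperp}{\rho^{\perp}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sset}{\subseteq}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[The $Y_{555}$ triflections]{A short proof that the $Y_{555}$
triflections generate $\aut L_{13,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

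\begin{abstract}
Basak proved that 16 complex reflections of order~3, arranged as in the
$Y_{555}$ diagram, generate the isometry group of an Eisenstein lattice
of signature $(13,1)$.  We give a short proof whose only deep ingredient
is that a rootless even unimodular lattice of dimension~24 has covering
radius~$\sqrt2$.  It needs neither Niemeier's list nor any sporadic
group.  Their place is taken by a symmetry of order~13, the Frattini
argument and complex conjugation.
\end{abstract}

\maketitle

Allcock's ``monstrous proposal'' \cite{monstrous} predicts a link
between the bimonster and an arithmetic group acting on the complex
13-ball.  What the two groups visibly share is the $Y_{555}$ diagram
\begin{center}
\begin{tikzpicture}[scale=0.6]
\foreach \t in {30,150,270}{
  \draw[thick] (0,0)--(\t:5);
  \foreach \k in {1,...,5}{\draw[thick,fill=white] (\t:\k) circle (0.2);}
}
\draw[thick,fill=white] (0,0) circle (0.2);
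\end{tikzpicture}
\end{center}
Its nodes index involutions that generate the bimonster.  By a theorem
of Basak \cite{basak}, they also index complex reflections that generate
the arithmetic group.  Basak's argument relies on a computer, and
Allcock \cite{y555} found one that does not.  These are the only two
proofs we know of.  Here we give a shorter one that needs much less
background.

To state the theorem, let $\w=e^{2\pi i/3}$, $\theta=\w-\wbar$ and
$\E=\Z[\w]$.  Write $L_{13,1}$ for the Hermitian $\E$-lattice of
signature $(13,1)$ that equals $\theta$ times its dual; there is only
one \cite[lemma~2.6]{basak}.  The Artin group of a graph is generated by
the nodes, with the relation $xyx=yxy$ for joined nodes and $xy=yx$ for
unjoined ones.  A triflection is an isometry of order~3 whose fixed
vectors form a hyperplane.

\begin{theorem}[\cite{basak,y555}]
\label{thm-main}
The Artin group of $Y_{555}$ has an irreducible representation on a
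Hermitian vector space of dimension greater than~$1$ that sends the
generators to triflections.  It is unique up to complex conjugation, and
its image is $\aut L_{13,1}$.
\end{theorem}

We keep the plan of \cite{y555}.  One fixes a null vector $\p$
orthogonal to no root, shows that the image $R$ contains the
translations fixing $\p$ and is transitive on such null vectors, and is
left with a question about a finite group.  To carry this out,
\cite{y555} classifies the Eisenstein root lattices and, using
Niemeier's list, the Eisenstein Niemeier lattices with their groups.  It
also tabulates two ternary codes, determines the span of the differences
of 390 roots, quotes from \cite{ch13} a generation theorem in signature
$(9,1)$, and finishes with the fact that the isometry group of the
complex Leech lattice is a perfect central extension of the sporadic
simple group $\suz$.

We use none of these.  The main new point is the last step.  We enlarge
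$\aut L_{13,1}$ by complex conjugation, and a Frattini argument at the
prime~13 shows that the quotient of the enlarged group by $R$ is cyclic
of order dividing~4.  Complex conjugation must generate this quotient,
so its order is~2.  As for the earlier steps, half twists in braid
groups replace the theorem in signature $(9,1)$, a count of equal
coordinates replaces the classifications, and one sequence of four
reflections supplies all the roots we need.  The arguments that we borrow
are credited where they occur and proved in full.  Apart from textbook
algebra, the proof quotes only theorem~\ref{thm-covering}, on the
covering radius of the Leech lattice.  Both earlier proofs also rest on
it, through \cite{ch13}.

Section~\ref{sec-lattices} fixes conventions.  Section~\ref{sec-model}
sets up coordinates and finds the visible symmetries inside~$R$.
Section~\ref{sec-null} studies $\pperp/\spanof{\p}$ as an ideal in a
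cyclotomic field, and section~\ref{sec-generation} proves
theorem~\ref{thm-main}.

\section{Eisenstein lattices and triflections}
\label{sec-lattices}

Hermitian forms $\ip{x}{y}$ are linear in $x$, and the norm of $x$ is
$|x|^2=\ip{x}{x}$.  In all our $\E$-lattices the inner products lie in
$\theta\E$, so the norms lie in $3\Z$.  Such a lattice $M$, with dual
$M'$, satisfies $M=\theta M'$ just if $\theta^{-1}$ times its Gram matrix
is invertible over~$\E$.  In that case $M$ is an orthogonal summand of
any of our lattices that contains it.

A root is a lattice vector of norm~3.  For any vector $r$ of norm~3 put
\[
T_r(x)=x+\tfrac13(\w-1)\ip{x}{r}\,r .
\]
This triflection multiplies $r$ by $\w$, and it preserves the lattice if
$r$ is a root.  All our calculations with it come down to
\begin{equation}
\label{eq-values}
\begin{aligned}
T_rx&=x+\wbar r,\quad T_r^{-1}x=x-\w r&&\text{if }\ip{x}{r}=\theta,\\
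T_rx&=x-2r&&\text{if }\ip{x}{r}=3+\theta.
\end{aligned}
\end{equation}
Suppose $r$ and $s$ have norm~3 and are not proportional.  Then $T_r$
and $T_s$ commute just if $T_sr\in\C r$, that is, if $r\perp s$.  They
braid just if $T_rT_sr\in\C s$.  The coefficient of $r$ in $T_rT_sr$ is
$\w\bigl(1-\frac13|\ip{r}{s}|^2\bigr)$, so braiding means
$|\ip{r}{s}|^2=3$.

If $M=\theta M'$, then $\frac23\re\ip{x}{y}$ makes $M$ an even unimodular
$\Z$-lattice.  A positive-definite even unimodular lattice of
dimension~24 with no vectors of norm~2 is the Leech lattice
\cite{conway}, whose covering radius is $\sqrt2$ \cite{cps}.  (See
\cite{borcherds} for a conceptual proof of both facts.)  At our scale
this reads as follows.

\begin{theorem}[\cite{conway,cps}]
\label{thm-covering}
Let $\Lambda$ be a positive-definite $12$-dimensional $\E$-lattice with
$\Lambda=\theta\Lambda'$ and no roots.  Then for each
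$v\in\Lambda\otimes_\E\C$ there is $\lambda\in\Lambda$ with
$|v-\lambda|^2\leq3$.
\end{theorem}

\section{The projective plane model of $L_{13,1}$}
\label{sec-model}

We use Basak's 26 roots \cite{basak} in Allcock's coordinates
\cite{y555}.  Write vectors of $\C^{14}$ as $(x_\infty;(x_p))$, where $p$
runs over the 13 points of $P^2\F_3$, with norm
$-|x_\infty|^2+\sum|x_p|^2$.  We identify a point $p$ with the vector
having $x_p=\theta$ and all other coordinates~0.  We identify a line
$\ell$ with the vector having $x_\infty=1$, $x_p=1$ for $p$ on $\ell$,
and all other coordinates~0.  These 26 vectors have norm~3.  We have
$\ip{p}{\ell}=\theta$ when $p$ lies on $\ell$, and all other pairs are
orthogonal.  Let $L$ be their $\E$-span and $\G=\aut L$.  The simple group
$L_3(3)=\mathrm{PGL}_3(\F_3)$ lies in $\G$, permuting the coordinates.

In this section we name the points and lines as in \cite{cs}.  The
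points are $a=(1,1,1)$,
\[
a_1=(-1,1,1),\quad c_1=(0,1,1),\quad e_1=(0,1,-1),\quad g_1=(1,0,0),
\]
and their images under $S_3$, which permutes homogeneous coordinates and
subscripts alike.  With $\{i,j,k\}=\{1,2,3\}$, the lines are
$f=\{a,e_1,e_2,e_3\}$ and
\begin{align*}
b_i&=\{a,a_i,c_i,g_i\},& d_i&=\{c_i,e_i,g_j,g_k\},\\
f_i&=\{e_i,g_i,a_j,a_k\},& z_i&=\{a_i,e_i,c_j,c_k\}.
\end{align*}
The three arms $a\,b_i\,c_i\,d_i\,e_i\,f_i$ form an induced $Y_{555}$ in
the incidence graph.  Let $R\sset\G$ be the group generated by the
triflections in these 16 roots.  We say that $R$ \emph{has} a root $r$
if $T_r\in R$.  Coordinatewise complex conjugation $\kappa$ fixes the
lines and negates the points, so it preserves $L$ and normalizes~$R$.

An $n$-chain means an induced path with $n$ nodes in the incidence
graph.  Its Gram determinant satisfies $D_n=3D_{n-1}-3D_{n-2}$, so
\[
D_1,\dots,D_{11}=3,\ 6,\ 9,\ 9,\ 0,\ -27,\ -81,\ -162,\ -243,\ -243,\ 0.
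\]
The chains
\begin{equation}
\label{eq-chains}
e_1\,d_1\,c_1\,b_1\,a\,b_2\,c_2\,d_2\,e_2\,f_2
\qquad\text{and}\qquad c_3\,d_3\,e_3\,f_3
\end{equation}
are orthogonal to each other, and $D_{10}D_4=\theta^{14}$.  So they span
a 14-dimensional lattice $M=\theta M'$.  Being a summand of $L$, it is
all of~$L$.  Therefore $L$ is a copy of $L_{13,1}$.

\begin{lemma}
\label{lem-visible}
$R$ has all $26$ points and lines, and it contains $L_3(3)$ and the six
unit scalars.
\end{lemma}

\begin{proof}
(The use of 12-cycles goes back to \cite{cs,basak}, and the use of the
simplicity of $L_3(3)$ is as in \cite{y555}.)  Suppose $R$ has the roots
of a chain $r_1,\dots,r_n$, and put $T_i=T_{r_i}$.  By the braid
relations, the half twist
\[
h=T_1(T_2T_1)\cdots(T_n\cdots T_1)\in R
\]
conjugates $T_i$ to $T_{n+1-i}$ \cite{garside}.  So
$hr_i=u_ir_{n+1-i}$ for some units $u_i$ of $\E$, and $h$ fixes every
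vector orthogonal to the chain.  The inner products $\ip{r_i}{r_{i+1}}$
alternate between $\theta$ and $-\theta$, which forces
$u_{i+1}=(-1)^{n+1}u_i$.

For $n=4$ or $10$ it follows that $h^2$ acts on the span of the chain by
$-u_1^2$.  Taking determinants gives
$u_1^2=u_1^{2n}=\w^{n(n+1)}=\wbar$.  Since $-\wbar$ generates the units,
$R$ contains every map that acts by a unit on the span of each chain in
\eqref{eq-chains}.  In particular it contains the scalars.

Next suppose $r_1,\dots,r_{12}$ is an induced cycle and $R$ has
$r_1,\dots,r_{11}$.  We claim that it has $r_{12}$.  Let $V$ be the
complex span of $r_1,\dots,r_{10}$ and $h$ their half twist.  Since
$D_{10}<0$, the space $V$ is nondegenerate and $V^\perp$ is positive
definite.  Each of $r_{11}$ and $r_{12}$ extends the 10-chain to an
11-chain, so $D_{11}=0$ shows that both lie in~$V$.  Now $hr_{11}$ and
$r_{12}$ are vectors of $V$ orthogonal to $r_2,\dots,r_{10}$.  So they
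are proportional, proving the claim.  Apply it in turn to the induced
cycles
\begin{gather*}
f_1\,e_1\,d_1\,c_1\,b_1\,a\,b_2\,c_2\,d_2\,e_2\,f_2\,a_3,\\
c_1\,d_1\,e_1\,f_1\,a_3\,b_3\,a\,b_2\,c_2\,d_2\,e_2\,z_2,\\
b_2\,c_2\,d_2\,e_2\,z_2\,c_3\,b_3\,a_3\,f_1\,e_1\,d_1\,g_2
\end{gather*}
and their $S_3$-images.  This gives all the $a_i$, $z_i$ and $g_i$.  Only
$f$ remains, and it lies in an $L_3(3)$-image of any of these cycles.
So $R$ has all 26 roots, and therefore $L_3(3)$ normalizes~$R$.

Finally, for the half twist of the 11-chain $f_1\cdots a\cdots f_2$ all
the $u_i$ are equal.  Following it by $u_1^{-1}$ on the span of the
10-chain in \eqref{eq-chains}, we get an element of $R$ that reverses
the 11-chain and fixes $c_3,d_3,e_3,f_3$.  This is the transposition
$(12)\in S_3\sset L_3(3)$.  So $R\cap L_3(3)$ is a nontrivial normal
subgroup of $L_3(3)$, hence all of it.
\end{proof}

\section{A null vector with a symmetry of order 13}
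\label{sec-null}

Put $\psi=4+3\w$.  Then $\psi\bar\psi=13$, and $\bar\psi$ does not divide
$\psi$ in~$\E$.  Our null vector is
\[
\p=(\psi;1^{13}),
\]
which is equivalent under $\spanof{R,\kappa}$ to the one in \cite{y555}.
If the point $p$ lies on the line $\ell$, then
\begin{equation}
\label{eq-heights}
\ip{p}{\p}=\theta,\qquad \ip{\ell}{\p}=-3\wbar,\qquad
\ip{\ell+\w p}{\p}=\theta .
\end{equation}
So $\p$ lies in $\theta L'=L$ and is primitive.  Its orthogonal
complement $\pperp$ consists of the $x\in L$ with
$\sum x_p=\bar\psi x_\infty$.  We define
\[
\Lambda=\pperp/\spanof{\p}\qquad\text{and}\qquad
X=\{\text{roots $r$ of $L$ with }\ip{r}{\p}=\theta\}.
\]
If $r\in X$, then $\spanof{r,\p}$ has determinant $\theta^2$, so
\begin{equation}
\label{eq-split}
L=\spanof{r,\p}\oplus\spanof{r,\p}^\perp,
\end{equation}
and the second summand maps isometrically onto~$\Lambda$.  Hence
$\Lambda$ is positive definite of dimension~12, and
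$\Lambda=\theta\Lambda'$.

Now number the points by identifying $P^2\F_3$ with
$\F_{27}^\times/\{\pm1\}\cong\Z/13$.  Then $L_3(3)$ contains the Singer
cycle $\sigma\colon i\mapsto i+1$ and the Frobenius map
$\tau\colon i\mapsto3i$.  Both fix $\p$, and
$\tau\sigma\tau^{-1}=\sigma^3$.  Let $\zeta=e^{2\pi i/13}$ and
$K=\Q(\w,\zeta)$, whose ring of integers is $\E[\zeta]$.  Each element of
$K$ can be written $\sum_{i\in\Z/13}x_i\zeta^i$ with $x_i\in\Q(\w)$,
uniquely up to adding a constant to all the~$x_i$.  So we may define
\[
Q\Bigl(\sum x_i\zeta^i\Bigr)=\sum_{i<j}|x_i-x_j|^2
=13\sum|x_i|^2-\Bigl|\sum x_i\Bigr|^2 .
\]
The map $x\mapsto\sum x_i\zeta^i$ from $\pperp$ to $\E[\zeta]$ has kernel
$\spanof{\p}$.  It turns $\sigma$ into multiplication by $\zeta$, and
$13|x|^2$ into~$Q$.  We use it to regard $\Lambda$ as an ideal of
$\E[\zeta]$.  (Craig \cite{craig} constructed the Leech lattice as an
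ideal in this field, and Wilson \cite{wilson} gave an $L_3(3)$-invariant
description of it.)

Both lemmas of this section come from one count.  If the $x_i$ lie in
$\E$ and their commonest value occurs $k$ times, then the number of
unequal pairs is at least $k(13-k)$, and also at least
$\frac{13}{2}(13-k)$.  Each such pair contributes at least~1 to $Q$, so
\begin{equation}
\label{eq-count}
Q\leq39\ \text{ implies }\ k\geq9,\qquad
Q\leq26\ \text{ implies }\ k\geq11.
\end{equation}

\begin{lemma}
\label{lem-rootless}
No root of $L$ is orthogonal to $\p$.
\end{lemma}

\begin{proof}
Such a root $x$ would have $Q=39$.  By \eqref{eq-count}, after
subtracting a multiple of $\p$ we may suppose that $x_i=0$ for all points
$i$ outside some set $J$ of four points.  Each $i\in J$ lies on four
lines, and one of them misses the rest of~$J$.  The inner product of $x$
with that line shows that $x_i\equiv x_\infty$ mod~$\theta$.  Also,
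$\sum_{i\in J}|x_i|^2=3+|x_\infty|^2$, so
\[
39=9\bigl(3+|x_\infty|^2\bigr)+\sum_{\substack{i,j\in J\\ i<j}}|x_i-x_j|^2
\]
and $|x_\infty|\leq1$.  If $x_\infty=0$, then every $x_i$ is divisible
by $\theta$, so exactly one is nonzero.  This contradicts $\sum x_i=0$.
If $|x_\infty|=1$, then the last sum in the display is~3.  But it is
either 0 or at least~9, because four numbers that are not all equal
make at least three unequal pairs, and the differences are divisible
by~$\theta$.
\end{proof}

\begin{lemma}
\label{lem-centralizer}
Let $t$ be a linear or antilinear isometry of $\Lambda$ that commutes
with~$\sigma$.  Then $t$ is a unit of $\E$ times a power of~$\sigma$.
\end{lemma}

\begin{proof}
Extend $t$ to $K=\Q\Lambda$.  If $t$ is $\E$-linear then it is
$K$-linear, so it is multiplication by an element of~$K$.  It has finite
order because $\Lambda$ is definite, and the roots of unity in $K$ are
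the 78 numbers $\pm\w^i\zeta^j$.  So we need only rule out the case that
$t$ is antilinear.

In that case $t\alpha=u\alpha^*$ for some $u\in K$, where $*$ is the
automorphism of $K$ that inverts $\w$ and fixes~$\zeta$.  Put
$\beta=t(1-\zeta)=u(1-\zeta)$.  If $x\in\pperp$ represents
$\alpha\in\Lambda$, then $\kappa x-\sigma\kappa x$ lies in $\pperp$ and
represents $(1-\zeta)\alpha^*$.  Applying $t$ shows
$\beta\alpha\in\Lambda$.  So $\beta\Lambda\sset\Lambda$, and $\beta$ is
an algebraic integer.

Now $Q(\beta)=Q(1-\zeta)=26$, so \eqref{eq-count} gives
$\beta=v\zeta^i+w\zeta^j$ with $v,w\in\E$ and $i\neq j$.  From
\[
26=11\bigl(|v|^2+|w|^2\bigr)+|v-w|^2
\]
we see that $v=-w$ is a unit.  Therefore
$u=v(\zeta^i-\zeta^j)/(1-\zeta)$ is a unit of $\E[\zeta]$, and
$\Lambda=u\Lambda^*=\Lambda^*$.

This is impossible.  The coefficient sum of an element of $\E[\zeta]$ is
well defined mod~13, and for elements of $\Lambda$ it is divisible
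by~$\bar\psi$.  By \eqref{eq-heights}, $\pperp$ contains the vector
$\ell+\w p-p$, which has $x_\infty=1$.  Its image $\alpha$ has
coefficient sum $\bar\psi$, so $\alpha^*$ has coefficient sum $\psi$ and
does not lie in~$\Lambda$.
\end{proof}

\section{Generation of $\aut L_{13,1}$}
\label{sec-generation}

We begin with the existence and uniqueness in theorem~\ref{thm-main}.
Our 16 triflections define a representation of the Artin group.  It is
irreducible: a nonzero invariant subspace fails to be orthogonal to one
of the 16 roots, so it contains that root, then its neighbors, and so on.

Conversely, take any representation as in the theorem.  The radical of
the (nonzero) form is invariant, hence trivial.  So each generator
multiplies some non-null vector $r_i$ by $\w^{\pm1}$ and fixes
$r_i^\perp$.  The generators are conjugate to each other.  After
rescaling the form by a real number, and passing to the complex
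conjugate representation if necessary, we may therefore suppose that
they are the $T_{r_i}$, with $|r_i|^2=3$.

They are distinct.  To see this, note that two elements which both braid
and commute are equal, and that any two nodes of $Y_{555}$ have a third
node joined to just one of them.  So if two generators were equal, then
two joined ones would be.  This equality would spread through the tree,
making all the generators equal and the dimension~1.  By
section~\ref{sec-lattices}, it follows that $|\ip{r_i}{r_j}|^2$ is 3 for
joined nodes and 0 for unjoined ones.  Since $Y_{555}$ is a tree, we can
multiply the $r_i$ by numbers of absolute value~1 to make their Gram
matrix that of our 16 roots.  They span the space, by irreducibility, so
the space is $\C^{16}$ modulo the radical of this Gram matrix.  This
proves uniqueness, and what remains is to show $R=\G$.

\begin{lemma}
\label{lem-roots}
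Suppose the point $p$ lies on the line $\ell$, and let $r\in X$ be either
$p$ or $\ell+\w p-\p$.  Then $R$ has both $r$ and $r+\p$.
\end{lemma}

\begin{proof}
Let $\ell_1,\ell_2,\ell_3$ and $\ell_4=\ell$ be the lines through~$p$.
Write $(x_\infty;x_p;y_1,y_2,y_3,y_4)$ for the vector with coordinate
$y_j$ at the three points of $\ell_j$ other than~$p$.  We know that $R$
has $p$ and $\ell+\w p=T_p^{-1}\ell$.  Since $\kappa$ normalizes $R$, it
is enough to show that $R$ has
\begin{align*}
\p-\ell-\w p&=(3+3\w;\ 2+\w;\ 1,1,1,0),\\
\w\,\kappa(\p+p)&=(3+4\w;\ 2+2\w;\ \w,\w,\w,\w).
\end{align*}
By lemma~\ref{lem-visible}, $R$ contains the maps that multiply the 14
coordinates by arbitrary cube roots of unity.  So it has
$m=(\wbar;\w;1,0,0,0)$, which is an image of~$\ell_1$.  Now
$\ip{m}{\ell_1}=3+\theta$, and $\ip{m}{\ell_j}=\theta$ for $j>1$.  As the
$\ell_j$ are mutually orthogonal, \eqref{eq-values} gives
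\begin{align*}
-T_{\ell_3}^{-1}T_{\ell_2}^{-1}T_{\ell_1}m
 &=(3+3\w;\ 2+\w;\ 1,\w,\w,0),\\
-T_{\ell_4}^{-1}T_{\ell_3}^{-1}T_{\ell_2}^{-1}T_{\ell_1}m
 &=(3+4\w;\ 2+2\w;\ 1,\w,\w,\w).
\end{align*}
These are the required roots, up to multiplying coordinates by cube
roots of unity.
\end{proof}

Let $U$ be the group of translations, meaning the elements of $\G$ that
fix $\p$ and act trivially on~$\Lambda$.  The next two lemmas are proved
by Allcock's methods.  The first builds translations from rotations, as
in \cite[sec.~3]{ch13} and \cite[lemma~8]{y555}.  The second is the
reduction argument of \cite[thm.~4.1]{ch13}, a complex version of
Conway's in \cite{conway26}.

\begin{lemma}
\label{lem-translations}
$R$ contains $U$, and $R$ is generated by the $T_r$ with $r\in X$.
Modulo $\spanof{\p}$, the set $X$ is a full coset of~$\Lambda$.
\end{lemma}

\begin{proof}
For $t\in U$ and $r\in X$, the class $\lambda_t\in\Lambda$ of $tr-r$ does
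not depend on $r$, and $t\mapsto\lambda_t$ is a homomorphism.  We first
show that it maps $R\cap U$ onto~$\Lambda$.  For $r$ as in
lemma~\ref{lem-roots}, put
\[
\phi_r=-\wbar\,T_{r+\p}T_r\in R .
\]
By \eqref{eq-values} we have $T_r\p=\p-\wbar r$,
$T_{r+\p}\p=\p-\wbar(r+\p)$ and $T_{r+\p}r=-r-2\p$.  It follows that
$\phi_r\p=\p$ and $\phi_rr=r+2\p$.  By \eqref{eq-split}, $\phi_r$ acts on
$\Lambda$ as the scalar~$-\wbar$.  Conjugating by $\phi_r$ therefore
shows that the image of $R\cap U$ is an $\E$-submodule of~$\Lambda$.  If
$s$ is another root as in lemma~\ref{lem-roots}, then
$t=\phi_r\phi_s^{-1}$ lies in $R\cap U$, and modulo $\spanof{\p}$ we have
\[
ts-s\equiv\phi_rs-s\equiv r-\wbar(s-r)-s=\w(s-r).
\]
The roots $p$ and $\ell+\w p$ span $L$ and all have the same inner
product with $\p$, so their differences span $\pperp$.  Hence $R\cap U$
maps onto $\Lambda$.  This also proves the last assertion of the lemma.

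Now take $t,t'\in R\cap U$ and any $r\in X$, and put $\lambda=tr-r$ and
$\lambda'=t'r-r$.  From $\ip{t\lambda'}{tr}=\ip{\lambda'}{r}$ we get
$t\lambda'=\lambda'+\theta^{-1}\ip{\lambda'}{\lambda}\p$, and similarly
for $t'\lambda$.  So
\[
tt'r-t'tr=\theta^{-1}\bigl(\ip{\lambda'}{\lambda}
-\ip{\lambda}{\lambda'}\bigr)\p .
\]
Since $\Lambda=\theta\Lambda'$, we can choose $t$ and $t'$ with
$\ip{\lambda'}{\lambda}=\w-1$.  Then $tt'(t't)^{-1}$ adds $\p$ to every
element of~$X$.  If $r$ and $r+c\p$ both lie in $X$, then comparing norms
shows $c\in\Z$.  We conclude that $R\cap U$ is transitive on~$X$.  By
\eqref{eq-split}, $U$ acts freely on $X$, so $U\sset R$.

Transitivity also shows that $R$ has every root in~$X$.  Their
triflections generate $R$, because $X$ contains $p$ and $T_p^{-1}\ell$
whenever $p$ lies on~$\ell$.
\end{proof}

\begin{lemma}
\label{lem-transitive}
Every primitive null vector $x\in L$ that is orthogonal to no root lies
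in the $R$-orbit of~$\p$.
\end{lemma}

\begin{proof}
Choose $x$ in its orbit to minimize the integer $|\ip{x}{\p}|^2$.  If
this is~0, then $x$ is a unit multiple of $\p$, and we are done because
$R$ contains the scalars.  Otherwise let $y$ be the multiple of $x$ with
$\ip{y}{\p}=\theta$.  For $r\in X$ the vector $y-r$ is orthogonal to
$\p$, and by lemma~\ref{lem-translations} its class runs over a coset of
$\Lambda$ in $\Lambda\otimes_\E\C$.  By lemma~\ref{lem-rootless} and
theorem~\ref{thm-covering}, we can choose $r$ with $0\leq|y-r|^2\leq3$.
Writing $c=\ip{y}{r}$, this says $0\leq\re c\leq\frac32$.  Adding $\p$ to
$r$ adds $\theta$ to $c$, so we may also suppose
$|\im c|\leq\frac{\sqrt3}{2}$.

Thus, for $\varepsilon=\w$ or $\wbar$, the number $c$ lies in a rectangle
with opposite corners $0$ and $1-\varepsilon$.  By hypothesis $c\neq0$,
so $|1-\varepsilon-c|<|1-\varepsilon|$.  Let $T$ be the power of $T_r$
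that multiplies $r$ by $\bar\varepsilon$.  Then $T\in R$, and
\[
\ip{Ty}{\p}=\theta\bigl(1+\tfrac13(\bar\varepsilon-1)c\bigr)
=\theta\,\frac{1-\varepsilon-c}{1-\varepsilon}
\]
is smaller than $\theta$ in absolute value.  This contradicts the choice
of~$x$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-main}]
We must show $R=\G$.  Let $\Gt=\G\cup\kappa\G$, and let $H$ be the
stabilizer of the vector $\p$ in~$\Gt$.  By lemmas~\ref{lem-rootless}
and~\ref{lem-transitive}, $\Gt=RH$.  Each element of $H$ sends $X$ to
$\pm X$, so it normalizes $R$ by lemma~\ref{lem-translations}.  Therefore
$R$ is normal in~$\Gt$.  The kernel of the action of $H$ on $\Lambda$ is
$U$, which lies in~$R$.  So
\[
\Gt/R\cong A/B,\qquad\text{where } A=H/U\text{ and }B=(R\cap H)/U .
\]
Here $A$ is a finite group of linear and antilinear isometries of
$\Lambda$.  Its normal subgroup $B$ contains $\sigma$ and $\tau$, by
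lemma~\ref{lem-visible}.  It also contains the unit scalars, since
$\phi_p$ acts on $\Lambda$ as~$-\wbar$.

Let $C$ and $N$ be the centralizer and normalizer of $\spanof{\sigma}$
in~$A$.  By lemma~\ref{lem-centralizer}, $C$ has order 78 and lies
in~$B$.  Also, $N/C$ embeds in $\aut\spanof{\sigma}\cong\Z/12$.  So the
index of $\spanof{\sigma}$ in its normalizer is prime to~13, which makes
it a Sylow 13-subgroup of $A$, and hence of~$B$.  The Frattini argument
now gives $A=BN$.  So $A/B$ is a quotient of $N/C$, and the element
$\tau C$ of order~3 maps trivially to it.  It follows that $\Gt/R$ is
cyclic of order dividing~4.

The image of $\kappa$ lies outside the index~2 subgroup $\G/R$ of this
cyclic 2-group, so it is a generator.  But $\kappa^2=1$.  Therefore
$\Gt/R$ has order~2, and $R=\G$.
\end{proof}

\begin{remark}
The antilinear maps are needed for this argument.  The normalizer of a
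subgroup of order~13 is $13{:}6$ in $\suz$, but only $13{:}3$ in $L_3(3)$
\cite{atlas}.  So the Frattini argument inside $\G$ alone would leave
open the possibility that $R$ has index~2.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ch13}
D.~Allcock, The Leech lattice and complex hyperbolic reflections,
{\it Invent. Math.} {\bf 140} (2000), 283--301.

\bibitem{monstrous}
D.~Allcock, A monstrous proposal, in {\it Groups and Symmetries}, CRM
Proc. Lecture Notes {\bf 47}, Amer. Math. Soc., 2009; arXiv:math/0606043.

\bibitem{y555}
D.~Allcock, On the $Y_{555}$ complex reflection group, {\it J. Algebra}
{\bf 322} (2009), 1454--1465; arXiv:0802.1082.

\bibitem{basak}
T.~Basak, The complex Lorentzian Leech lattice and the bimonster,
{\it J. Algebra} {\bf 309} (2007), 32--56; arXiv:math/0508228.

\bibitem{borcherds}
R.~E. Borcherds, The Leech lattice, {\it Proc. Roy. Soc. London A}
{\bf 398} (1985), 365--376.

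\bibitem{conway}
J.~H. Conway, A characterisation of Leech's lattice, {\it Invent. Math.}
{\bf 7} (1969), 137--142.

\bibitem{conway26}
J.~H. Conway, The automorphism group of the 26-dimensional even
unimodular Lorentzian lattice, {\it J. Algebra} {\bf 80} (1983), 159--163.

\bibitem{atlas}
J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson,
{\it Atlas of Finite Groups}, Oxford, 1985.

\bibitem{cps}
J.~H. Conway, R.~A. Parker and N.~J.~A. Sloane, The covering radius of
the Leech lattice, {\it Proc. Roy. Soc. London A} {\bf 380} (1982),
261--290.

\bibitem{cs}
J.~H. Conway and C.~S. Simons, 26 implies the bimonster, {\it J. Algebra}
{\bf 235} (2001), 805--814.

\bibitem{craig}
M.~Craig, A cyclotomic construction for Leech's lattice,
{\it Mathematika} {\bf 25} (1978), 236--241.

\bibitem{garside}
F.~A. Garside, The braid group and other groups, {\it Quart. J. Math.
Oxford} {\bf 20} (1969), 235--254.

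\bibitem{wilson}
R.~A. Wilson, The complex Leech lattice and maximal subgroups of the
Suzuki group, {\it J. Algebra} {\bf 84} (1983), 151--188.

\end{thebibliography}

\end{document}
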